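# Calibrated Martingale Posteriors from Arbitrary Learners

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictive Bayesian inference calls for a predictive rule that is accurate, is a martingale, and yields calibrated credible sets. Modern learning algorithms generally offer only the first property. We show that the other two can be added to any learner. From an arbitrary sequence of density estimators we construct an explicit recursion that is exactly a martingale. Its Kullback–Leibler risk is at most the average past risk of the estimators, with leading constant one, plus a small remainder. If that risk is $o(n^{-1/2})$, the martingale posterior satisfies an efficient Bernstein–von Mises theorem for any prescribed smooth functional with values in a Hilbert space. This covers countably many functionals at once, and the whole distribution in energy distance. No Donsker condition, sample splitting or posterior correction is needed. We also show that weakening exchangeability to the martingale condition has a provable computational benefit. If one-way functions exist, there is a model that is learned by a polynomial-time martingale rule and by no polynomial-time exchangeable rule.

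## 1 Introduction

The predictive approach to Bayesian inference starts from a rule $p_n(\cdot\mid y_{1:n})$ for the next observation. Future data are simulated from the rule, and the law of the limiting predictive $p_\infty$ serves as the posterior (Fortini and Petrone, 2020; Fong, Holmes and Walker, 2023). When $p_n$ is a martingale under this simulation, the resulting *martingale posterior* (MP) exists and has mean $p_n$.

The appeal of the approach is that a good prediction method might replace the likelihood and prior. Two obstacles stand in the way. Most prediction methods are not martingales, and an accurate predictive need not give valid inference.

**Example 1.** Let $Q_n$ be the Gaussian kernel density estimator with the usual bandwidth $b_n=n^{-1/5}$, and let the target be $\theta=E\cos Y\neq0$. Then $\int\cos y\,dQ_n=e^{-b_n^2/2}\,n^{-1}\sum_i\cos y_i$. Every MP started from $Q_n$ has this posterior mean, whose bias is of order $n^{-2/5}$. If the posterior standard deviation has the correct order $n^{-1/2}$, the coverage of equal-tailed credible intervals tends to zero.

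Yung, Lee and Fong (2025) seek a rule that benefits from a parametric model and survives its failure. They mix the model with the empirical distribution and make finitely many moments into martingales. The full predictive is then not a martingale, and coverage is not studied. Their work raises a general question. Can one rule be an exact martingale, learn as fast as any given method, and be calibrated?

We show that it can. We retain the moment update of Yung et al., but let the moments change with the data. One moment, the *witness*, is the square root of the likelihood ratio between the learner and the current predictive. Matching it transfers the accuracy of the learner. The other moments are the influence functions of the targets, and matching them gives calibration. We call the result the *witness MP*.

Section 2 reviews related work, and Section 3 defines the recursion. Section 4 contains the two main theorems, on risk and on calibration. Section 5 separates martingale rules from exchangeable ones, and Section 6 discusses limitations. Proofs are in the appendices.

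## 2 Martingale posteriors and related work

### 2.1 Martingale posteriors

All densities are with respect to a probability measure $\nu$ on a standard Borel space $\mathcal Y$. We may think of $\nu$ as the initial guess. A capital letter denotes the measure belonging to a density, and $Pg=\int g\,dP$. We write
$$\mathrm{KL}(f,p)=\int f\log(f/p)\,d\nu,\qquad h^2(f,p)=\int(\sqrt f-\sqrt p)^2\,d\nu .$$
Then $h^2\le\mathrm{KL}$ and $\int|f-p|\,d\nu\le2h$. All maps are assumed jointly measurable.

*Predictive resampling* from $y_{1:n}$ draws $Y_{i+1}\sim P_i$ for $i\ge n$. A *martingale rule* satisfies $E[p_{i+1}(y)\mid Y_{1:i}]=p_i(y)$ under resampling, for every history and every $y$. It generates a conditionally identically distributed sequence (Berti, Pratelli and Rigo, 2004).

A *learner* is any sequence of densities $q_n=q_n(\cdot\mid y_{1:n})$. We assume nothing about its structure or its behavior on simulated data.

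### 2.2 Learners and calibration

The copula recursion of Hahn, Martin and Walker (2018) and Fong et al. (2023) is a martingale rule with consistency guarantees. Liu, Yiu and Fong (2026) prove consistency for recursive moment updates in regression. Fong and Yiu (2026) prove a Bernstein–von Mises (BvM) theorem for parametric MPs.

For other learners, one can resample from the learner directly (Ng et al., 2025), relax the martingale condition (Battiston and Cappello, 2026), or start a copula recursion from the fitted learner (Nagler and Rügamer, 2025). Wang, Fong and Frazier (2026) show that MPs can undercover. Their bagged MP gives conservative sets for the value to which the predictive converges.

Efficient inference is available from the one-step posterior of Yiu, Fong, Holmes and Rousseau (2025), which Melnychuk et al. (2026) apply to pretrained networks. It corrects posterior draws of the functional afterwards, under a condition of Donsker type. To our knowledge, no earlier martingale rule is known to inherit the rate of an arbitrary learner, with or without calibration.

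### 2.3 Targeted estimation

Several of our tools come from frequentist estimation. Moving a density along an influence function is the idea of targeted maximum likelihood (van der Laan and Rubin, 2006). Its online form replaces Donsker conditions by martingale arguments (van der Laan and Lendle, 2014). Cho et al. (2024) debias many functionals at once using kernels, and Luedtke and Chung (2024) treat Hilbert-valued parameters. Bickel and Ritov (2003) posed the problem of combining optimal rates with efficient plug-in estimates. Martin and Tokdar (2009) use the Kullback–Leibler divergence as a Lyapunov function for a predictive recursion, as we do.

## 3 Witness martingale posteriors

### 3.1 Target functionals

Let $\psi$ map densities into a separable Hilbert space $H$.

**Assumption 1.** There are a compact subset $\mathcal K$ of the unit ball of $H$ and a constant $C_\psi>0$ with the following property. For each density $p$ there is $\phi_P:\mathcal Y\to\mathcal K$ with $P\phi_P=0$ such that, for all densities $p'$,
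$$\|\psi(P')-\psi(P)-P'\phi_P\|\le C_\psi h^2(p,p').$$

Thus $\phi_P$ is the efficient influence function in the nonparametric model. The choice $\psi=0$ is allowed. After rescaling, the following targets qualify (Appendix C.4).

1. *The whole distribution*, through its mean embedding under a continuous kernel on a compact metric space. This includes the energy distance and the negative Sobolev norms $H^{-s}([0,1]^m)$ with $s>m/2$.
2. *Integral functionals* $\int t(p)\,d\nu$, where $t\in C^2[0,\infty)$ is eventually affine. Suitable $t$ give $\int f^2\,d\nu$ at bounded $f$, and the entropy when $f$ is also bounded away from zero.
3. *Averages of conditional probabilities* $\int t\{p(\cdot\mid x)\}\,dP(x)$, where $y=(x,j)$, $j$ takes finitely many values and $t$ is $C^2$ on the simplex. Suitable $t$ give the average treatment effect on a binary outcome under overlap.
4. *Any countable family* of real functionals, each of which satisfies Assumption 1 after rescaling.

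Fix $\eta\in(0,1/2]$, with default $\eta=1/2$. For a finite-dimensional subspace $V\subset H$, put $\delta(V)=\sup_{v\in\mathcal K}\operatorname{dist}(v,V)$. The effective number of targets is
$$d_n=1+\inf_V\{\dim V+n^\eta\delta(V)^2\}.$$
By compactness, $d_n/n^\eta$ decreases to zero. For finitely many targets $d_n$ is bounded, and in case 4 it is $O(\log n)$.

### 3.2 The update

Set $p_n=1$ for $n\le100$. For $n\ge100$, write $p=p_n$, $\alpha=1/(n+1)$ and $L=\log(2n)$. The witness is
$$w=\min\left\{\sqrt{q/p}-1,\;L\right\},\qquad q=\min(q_n,n).$$

We treat the low-density region $A=\{p<\alpha\}$ separately from its complement $B$. Note that $P(A)\le\alpha$. Put $u=1_A-P(A)$ and $P_B=P(\cdot\mid B)$. For a function $g$, put $\bar g=(g-P_Bg)1_B$. The moments to be matched are collected in
$$\Phi=\left(n^{\eta/2}\,\bar\phi_P,\ \sqrt n\,L^{-2}\,\bar w\right)\in H\oplus\mathbb R .$$
Define
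$$\Sigma=P[\Phi\otimes\Phi],\qquad K(y,y')=\langle\Phi(y),(I+\Sigma)^{-1}\Phi(y')\rangle,\qquad s(y)=P_B[K(y,\cdot)^2],$$
$$J(y,y')=\{K(y,y')^2-s(y)-s(y')+P_Bs\}\,1_B(y)1_B(y').$$
The update is
$$p_{n+1}(y)=p_n(y)\,k_n(y,y_{n+1}),\qquad k_n(y,y')=1+u(y)u(y')+\alpha K(y,y')+\alpha^2J(y,y').\tag{1}$$

The factor $k_n$ plays the role of a copula density. The term $\alpha K$ moves each moment about a fraction $\alpha$ of the way toward its value at the new observation. The term $u(y)u(y')$ keeps the density from becoming too small. The term $\alpha^2J$ offsets the concavity of the logarithm, which lets us control the noise even when $p_n$ is far from the truth.

**Algorithm 1 (Witness predictive resampling).**

1. Run (1) through the observed data to obtain $p_n$.
2. For $i=n,\dots,N-1$, draw $y_{i+1}\sim P_i$ and apply (1), with $q_i$ fitted to $y_{1:i}$.
3. Return $p_N$. Repeat step 2 for further draws.

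### 3.3 Convergence under predictive resampling

**Proposition 1.** *Under Assumption 1, for every learner, (1) is a martingale rule and $p_n\ge1/(2n)$. Under resampling from any $y_{1:n}$ with $n\ge100$, the densities $p_N$ converge a.s. in $L^1(\nu)$ to a density $p_\infty$. For a universal constant $C$,*
$$E[\mathrm{KL}(p_\infty,p_n)\mid y_{1:n}]\le Cd_n/n .$$

The witness MP is the law of $p_\infty$ given $y_{1:n}$.

## 4 Asymptotic theory

Now let the observed data be i.i.d. with density $f$. We measure the learner by
$$r_n(f)=E\,\mathrm{KL}(f,q_n)+\int f\log_+(f/n)\,d\nu .$$
The second term accounts for truncating $q_n$. It vanishes for $n\ge\sup f$ and is at most $n^{-1}\int f^2\,d\nu$.

### 4.1 Predictive risk

**Theorem 1.** *There is a universal constant $C$ such that, for every learner, every $\psi$ satisfying Assumption 1, every $f$ and every $n>100$,*
$$E\,\mathrm{KL}(f,p_n)\le\frac1n\sum_{i=100}^{n-1}\Big(1+\frac C{\log i}\Big)r_i(f)+\frac Cn\Big\{\mathrm{KL}(f,1)+\log^5n+\sum_{i=100}^{n-1}\frac{d_i}i\Big\}.$$
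*Moreover, a draw from the witness MP satisfies $E\,h^2(p_\infty,f)\le2E\,\mathrm{KL}(f,p_n)+Cd_n/n$.*

The choice of witness is explained by the pointwise inequality
$$2(f-p)w-pw^2\ \ge\ f\log(q/p)+p-q.\tag{2}$$
Up to small errors, the integral of the left side is a lower bound for the rate at which matching $w$ reduces the divergence. The right side is the advantage of the learner over the current predictive.

**Corollary 1.** *Suppose that $\int f^2\,d\nu<\infty$ and $d_n=O(\log n)$.*

1. *If $E\,\mathrm{KL}(f,q_n)\le cn^{-\gamma}$ for $n\ge100$ and some $\gamma\in(0,1)$, then $\limsup_n n^\gamma E\,\mathrm{KL}(f,p_n)\le c/(1-\gamma)$.*
2. *Let $q_n$ mix learners $q_n^{(j)}$ with weights proportional to $\pi_j\prod_{i<n}q_i^{(j)}(y_{i+1})$, where $\sum_j\pi_j=1$. Then*
$$E\,\mathrm{KL}(f,p_n)\le\frac Cn\inf_j\Big\{\sum_{i<n}E\,\mathrm{KL}(f,q_i^{(j)})+\log\frac1{\pi_j}\Big\}+O\Big(\frac{\log^5n}n\Big).$$

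Part 2 gives the combination of parametric and nonparametric behavior that motivates Yung et al. (2025). A regular parametric model has a learner with cumulative risk $O(\log n)$ (Clarke and Barron, 1990). For $\beta$-Hölder densities on $[0,1]^m$ that are bounded away from zero, there are learners with cumulative risk $O(n^{m/(2\beta+m)})$ (Yang and Barron, 1999). Mixing them gives a single MP that is nearly parametric when the model holds and has the minimax rate when it does not.

### 4.2 Calibration

Let $\Gamma_F=F[\phi_F\otimes\phi_F]$, and let $d_{\mathrm{BL}}$ be the bounded Lipschitz distance between laws on $H$.

**Theorem 2.** *Let Assumption 1 hold. Let $\mathcal C$ be a class of densities such that*
$$\sup_{f\in\mathcal C}\mathrm{KL}(f,1)<\infty,\qquad\sup_{f\in\mathcal C}\ \frac1n\sum_{i=100}^{n-1}r_i(f)=o(n^{\eta-1}).$$
*Then, uniformly over $f\in\mathcal C$,*
$$E\Big\|\sqrt n\{\psi(P_n)-\psi(F)\}-\frac1{\sqrt n}\sum_{i=1}^n\phi_F(Y_i)\Big\|\to0,\tag{3}$$
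$$E\,d_{\mathrm{BL}}\Big(\mathcal L\big(\sqrt n\{\psi(P_\infty)-\psi(P_n)\}\mid Y_{1:n}\big),\ N(0,\Gamma_F)\Big)\to0.\tag{4}$$

For $\eta=1/2$, the learner needs risk $o(n^{-1/2})$. This is the Kullback–Leibler form of the usual $n^{-1/4}$ condition in debiased estimation, and it is the only requirement on the learner. With the kernel embeddings of Section 3.1, Theorem 2 is a nonparametric BvM theorem in a weak norm, in the sense of Castillo and Nickl (2014).

**Corollary 2.** *Fix $f\in\mathcal C$ and $\gamma\in(0,1)$.*

1. *If $\Gamma_F\ne0$, the ball about $\psi(P_n)$ with posterior probability $1-\gamma$ contains $\psi(F)$ with probability tending to $1-\gamma$.*
2. *Let $\chi$ be a real functional such that, for some $v\in H$ and as $h(p,f)\to0$,*
$$\chi(P)-\chi(F)=\langle v,\psi(P)-\psi(F)\rangle+O\{h^2(p,f)\}.$$
*Then the limits (3) and (4) hold in probability for $\chi$, with influence function $\langle v,\phi_F\rangle$. If its variance is positive, equal-tailed credible intervals have asymptotically exact coverage and efficient length.*

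When $\psi$ is a kernel embedding, part 2 covers every functional with a quadratic Hellinger remainder whose influence function at $F$ lies in the kernel's Hilbert space. Such functionals need not be named in advance.

## 5 Comparison with exchangeable rules

Every Bayesian predictive is a martingale rule, so one may ask whether a suitable prior could do as well as any martingale rule. Once computation is counted, it cannot.

Consider rules on finite sets indexed by a size parameter $m$. Call a rule *efficient* if its predictive probabilities are rational and computable in time polynomial in $n$ and $m$, for every history. Let $M$ be the joint law generated by the rule. Its average risk, in bits, is
$$R_N(F)=\frac1N\,E\log_2\frac{F^N(Y_{1:N})}{M(Y_{1:N})}.$$

**Theorem 3.** *Suppose that one-way functions exist. There are models $\{F_\sigma:\sigma\in\{0,1\}^m\}$ on $\{0,1\}^{21m+1}$, samplable in polynomial time, with the following properties.*

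1. *An efficient martingale rule has $R_N(F_\sigma)\le66m/N$ for all $\sigma$ and $N$.*
2. *For every efficient exchangeable rule and every polynomial sample size $N=N(m)\ge1$, we have $\max_\sigma R_N(F_\sigma)>m$ for all large $m$. This remains true if the predictive probabilities need only be computed within a factor of two.*

The lower bound covers all priors, including those that put mass outside the model. An exchangeable rule that learns must also predict well when the most informative observations are moved to the end. A martingale rule has no such obligation. The argument adapts the idea behind Blum's (1994) separation of batch and online learning. The rule in part 1 is simpler than (1) and needs no integration.

## 6 Discussion

We have shown that one martingale rule can carry the rate of an arbitrary learner and deliver efficient, calibrated inference. The results have several limitations.

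Calibration holds for $\psi$ and the functionals it controls. We make no coverage claim for Hellinger credible balls. The recursion depends on the order of the data and requires integrals under $P_n$. Its constants are not optimized, and we have not studied it numerically. Theorem 3 concerns computation on all histories, not only typical ones.

In regression, the covariate law is part of $f$. If that law is known, it can be placed in $\nu$, and $\mathrm{KL}(f,q_n)$ becomes the excess log loss of a supervised learner. Otherwise it must be learned at the stated rate. Removing this requirement is a natural next problem.

## References

- Battiston, M. and Cappello, L. (2026). Bayesian predictive inference beyond martingales. *JMLR* 27.
- Berti, P., Pratelli, L. and Rigo, P. (2004). Limit theorems for a class of identically distributed random variables. *Ann. Probab.* 32.
- Bickel, P. and Ritov, Y. (2003). Nonparametric estimators which can be "plugged-in". *Ann. Statist.* 31.
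- Blum, A. (1994). Separating distribution-free and mistake-bound learning models over the Boolean domain. *SIAM J. Comput.* 23.
- Castillo, I. and Nickl, R. (2014). On the Bernstein–von Mises phenomenon for nonparametric Bayes procedures. *Ann. Statist.* 42.
- Cho, B., Mukhin, Y., Gan, K. and Malenica, I. (2024). Kernel debiased plug-in estimation. arXiv:2306.08598.
- Clarke, B. and Barron, A. (1990). Information-theoretic asymptotics of Bayes methods. *IEEE Trans. Inform. Theory* 36.
- Fong, E., Holmes, C. and Walker, S. (2023). Martingale posterior distributions. *JRSS B* 85.
- Fong, E. and Yiu, A. (2026). Asymptotics for a class of parametric martingale posteriors. *Biometrika* 113.
- Fortini, S. and Petrone, S. (2020). Quasi-Bayes properties of a procedure for sequential learning in mixture models. *JRSS B* 82.
- Goldreich, O., Goldwasser, S. and Micali, S. (1986). How to construct random functions. *J. ACM* 33.
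- Hahn, P. R., Martin, R. and Walker, S. (2018). On recursive Bayesian predictive distributions. *JASA* 113.
- Håstad, J., Impagliazzo, R., Levin, L. and Luby, M. (1999). A pseudorandom generator from any one-way function. *SIAM J. Comput.* 28.
- Liu, P., Yiu, A. and Fong, E. (2026). Recursive moment updates for scalable Bayesian nonparametric regression. arXiv:2610.33388.
- Luedtke, A. and Chung, I. (2024). One-step estimation of differentiable Hilbert-valued parameters. *Ann. Statist.* 52.
- Martin, R. and Tokdar, S. (2009). Asymptotic properties of predictive recursion. *Electron. J. Stat.* 3.
- Melnychuk, V., Balazadeh, V., Feuerriegel, S. and Krishnan, R. (2026). Frequentist consistency of prior-data fitted networks for causal inference. arXiv:2603.12037.
- Nagler, T. and Rügamer, D. (2025). Uncertainty quantification for prior-data fitted networks using martingale posteriors. Preprint.
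- Ng, K. et al. (2025). TabMGP: martingale posterior with TabPFN. Preprint.
- van der Laan, M. and Lendle, S. (2014). Online targeted learning. U.C. Berkeley Biostatistics working paper.
- van der Laan, M. and Rubin, D. (2006). Targeted maximum likelihood learning. *Int. J. Biostat.* 2.
- Wang, H., Fong, E. and Frazier, D. (2026). Bagged martingale posteriors. arXiv:2609.30622.
- Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* 27.
- Yiu, A., Fong, E., Holmes, C. and Rousseau, J. (2025). Semiparametric posterior corrections. *JRSS B* 87.
- Yung, Y. Y., Lee, S. M. S. and Fong, E. (2025). Moment martingale posteriors for semiparametric predictive Bayes. arXiv:2507.18148.

## Appendix notation

We drop the index $n\ge100$ when studying a single step, and write $\phi=\phi_P$. The constant $C$ is universal in Appendices A and B, and may depend on $C_\psi$ in Appendix C.

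| Notation | Description |
|---|---|
| $\mathcal F_n$ | $\sigma(Y_1,\dots,Y_n)$ |
| $S$ | $(I+\Sigma)^{-1}$ |
| $\ell(y)$ | $K(y,y)$ |
| $e(y)$ | $1_A(y)+\alpha\{\ell(y)+d_n\}$ |
| $D_n$ | $\mathrm{KL}(f,p_n)$ |
| $G_n$ | $\langle F\Phi,S\,F\Phi\rangle\ge0$ |
| $\lambda(a,b)$ | $a\log(a/b)-a+b\ge0$ |

## A Appendix: Martingale convergence

### A.1 Bounds for one step

**Lemma A.1.** *The following hold.*

1. *$|K|\le\sup\ell$, and $\alpha\sup\ell\le\min(1,C/L^2)$.*
2. *$PK(y,\cdot)^2\le\ell(y)$, $s\le2\ell$, $P\ell\le d_n$ and $Pe\le3\alpha d_n$.*
3. *$k$ is symmetric and bounded, and $Pk(\cdot,y')=1$ for every $y'$.*
4. *$k\ge1-\alpha$ off $B\times B$. On $B\times B$, $k\ge1/2$ and*
$$\log k(y,y')\ge\alpha K(y,y')-2\alpha^2\{s(y)+s(y')\}.$$
5. *$\alpha P|J(\cdot,y')|\le Ce(y')$ and $P\{k(\cdot,y')-1\}^2\le C\alpha e(y')$.*

*Proof.* (1) We have $\|\bar\phi\|\le2$ and $|\bar w|\le L+1$. Hence $\ell\le\|\Phi\|^2\le4\sqrt n+2n/L^2$, which gives both bounds on $\alpha\sup\ell$ for $n\ge100$. The bound on $K$ is Cauchy–Schwarz.

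(2) Since $S\Sigma S\preceq S$, we have $PK(y,\cdot)^2=\langle\Phi(y),S\Sigma S\Phi(y)\rangle\le\ell(y)$. As $P(B)\ge1/2$, it follows that $s\le2\ell$.

Next, $P\ell=\operatorname{tr}(\Sigma S)$. Compute this trace in an orthonormal basis that contains a basis of $V$ and the vector $(0,1)$. These vectors contribute at most $1+\dim V$, because $\Sigma S\preceq I$. Because $\Sigma S\preceq\Sigma$, the others contribute at most
$$n^\eta P\|(I-\Pi_V)\bar\phi\|^2\le n^\eta\delta(V)^2,$$
where $\Pi_V$ is the projection onto $V$. Thus $P\ell\le d_n$. The bound on $Pe$ follows from $P(A)\le\alpha$ and $d_n\ge1$.

(3) Each of $u$, $K(\cdot,y')$ and $J(\cdot,y')$ is bounded and has $P$-mean zero. Symmetry is clear.

(4) Off $B\times B$, we have $K=J=0$ and $u(y)u(y')\ge-P(A)\ge-\alpha$. On $B\times B$, put $x=\alpha K(y,y')\in[-1,1]$ and $z=\alpha^2\{s(y)+s(y')\}\le4\alpha\le1/4$. Since $1+x+x^2\ge3/4$,
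$$k\ge1+x+x^2-z\ge(1+x+x^2)(1-4z/3)\ge1/2 .$$
Now use $1+x+x^2\ge\exp(x)$ for $|x|\le1$, and $\log(1-4z/3)\ge-2z$ for $0\le z\le1/4$.

(5) By part 2, $P|J(\cdot,y')|\le3\ell(y')+6d_n$. By parts 1 and 2, $\alpha^2|J|\le2$. Therefore
$$P\{k(\cdot,y')-1\}^2\le3\alpha u(y')^2+3\alpha^2\ell(y')+6\alpha^2P|J(\cdot,y')|\le C\alpha e(y').\qquad\square$$

### A.2 Proof of Proposition 1

By Lemma A.1(3) and (4), $p_{n+1}$ is a density and $\int p_n(y)k_n(y,y')\,dP_n(y')=p_n(y)$. This is the martingale property.

Suppose that $p_n\ge1/(2n)$. On $A$ we have $p_{n+1}\ge(1-\alpha)/(2n)=\alpha/2$. On $B$ we have $p_{n+1}\ge p_n/2\ge\alpha/2$. The lower bound follows by induction.

Under resampling, the martingale property gives
$$E[\mathrm{KL}(p_{i+1},p_n)\mid\mathcal F_i]=\mathrm{KL}(p_i,p_n)+E[\mathrm{KL}(p_{i+1},p_i)\mid\mathcal F_i].$$
Bound the last divergence by the chi-squared divergence. By Lemma A.1(2) and (5), the last term is at most $Cd_i/i^2$. Since $d_i\le d_n(i/n)^\eta$ for $i\ge n$, we obtain
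$$\sup_{N\ge n}E[\mathrm{KL}(p_N,p_n)\mid\mathcal F_n]\le C\sum_{i\ge n}d_i/i^2\le Cd_n/n.\tag{A.1}$$

Consider the product of the resampling law and $P_n$. On this space $p_N/p_n$ is a nonnegative martingale, and it is uniformly integrable by (A.1). It therefore converges a.s. and in mean, to a limit $p_\infty/p_n$.

Fatou's lemma gives $\int p_\infty\,d\nu\le1$, and this integral has expectation one. So $p_\infty$ is a.s. a density, and Scheffé's lemma gives convergence in $L^1(\nu)$. Fatou's lemma applied to $\lambda(p_N,p_n)$ extends (A.1) to $p_\infty$. $\square$

## B Appendix: Predictive risk

Assume that $\mathrm{KL}(f,1)<\infty$, since otherwise the first bound of Theorem 1 is trivial. Then $D_n\le\mathrm{KL}(f,1)+\log(2n)$.

Since $f\le2p+2(\sqrt f-\sqrt p)^2$, every bounded $g\ge0$ satisfies $Fg\le2Pg+2D_n\sup g$. With Lemma A.1 this gives
$$\alpha F\ell\le2\alpha d_n+CD_n/L^2,\qquad Fe\le C(\alpha d_n+D_n).\tag{B.1}$$

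### B.1 Two lemmas

**Lemma B.1.** *If $Y_{n+1}\sim F$, then*
$$E[D_{n+1}\mid\mathcal F_n]\le D_n-\alpha G_n-\tfrac12F(A)^2+4\alpha F(A)+16\alpha^2d_n+C\alpha D_n/L^2 .$$

*Proof.* The left side equals $D_n-\iint\log k\,dF\,dF$. On $A\times A$, $\log k=\log\{1+P(B)^2\}\ge1/2$. On $A\times B$ and $B\times A$, $\log k\ge-2\alpha$, and these sets have total mass at most $2F(A)$. By Lemma A.1(2) and (4), the integral over $B\times B$ is at least $\alpha G_n-8\alpha^2F\ell$. Now apply (B.1). $\square$

**Lemma B.2.** *With $\rho_n=\int\lambda(f,q)\,d\nu$,*
$$G_n\ge D_n-\rho_n-(2L+2)F(A)-3\alpha-L^4/n .$$
*Moreover, $E\rho_n\le r_n(f)$.*

*Proof.* Since $q\le n$ and $p\ge1/(2n)$, we have $\log(q/p)\le2L$. Together with $2(\sqrt x-1)\ge\log x$, this gives $2w\ge\log(q/p)$. Also $p(1+w)^2\le q$. Hence
$$2(f-p)w-pw^2=2fw+p-p(1+w)^2\ge f\log(q/p)+p-q=\lambda(f,p)-\lambda(f,q),$$
which proves (2).

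For all $v$ and $z$, we have $\langle v,Sv\rangle\ge2\langle v,z\rangle-\langle z,(I+\Sigma)z\rangle$. Taking $v=F\Phi$ and $z=(0,L^2/\sqrt n)$ yields
$$G_n\ge2F\bar w-P\bar w^2-L^4/n .$$
Here $P\bar w^2\le\int_Bpw^2\,d\nu$, and
$$F\bar w=\int_B(f-p)w\,d\nu+\{F(A)-P(A)\}P_Bw .$$
We have $w\ge-1$ and $P_B(1+w)^2\le1/P(B)\le2$, so $|P_Bw|\le1$. By (2),
$$G_n\ge\int_B\{\lambda(f,p)-\lambda(f,q)\}\,d\nu-2F(A)-2\alpha-L^4/n .$$
The corresponding integral over $A$ is at most $2LF(A)+\alpha$. This proves the first claim.

For the second, consider a point where $q_n>n$. If $f\le n$, then $\lambda(f,n)\le\lambda(f,q_n)$. If $f>n$, then $\lambda(f,n)\le f\log(f/n)$. Integrating gives the claim. $\square$

### B.2 Proof of Theorem 1

Insert Lemma B.2 into Lemma B.1, and use
$$\alpha(2L+6)F(A)-\tfrac12F(A)^2\le\tfrac12\alpha^2(2L+6)^2 .$$
This gives
$$ED_{n+1}\le(1-\alpha+C\alpha/L^2)ED_n+\alpha r_n(f)+C\alpha(L^4+d_n)/n .$$
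Thus $x_n=nED_n$ satisfies
$$x_{n+1}\le\Big(1+\frac C{n\log^2n}\Big)x_n+r_n(f)+C\,\frac{\log^4n+d_n}n,\qquad x_{100}=100\,\mathrm{KL}(f,1).$$
For $i\ge100$, the product $\prod_{j\ge i}\{1+C/(j\log^2j)\}$ is at most $1+C'/\log i$, with $C'$ universal. Iterating proves the first bound.

The second follows from $h^2(p_\infty,f)\le2h^2(p_n,f)+2h^2(p_\infty,p_n)$ and Proposition 1. $\square$

### B.3 Proof of Corollary 1

The truncation terms in $r_i(f)$ sum to $O(\log n)$, and $\sum_{i<n}d_i/i=O(\log^2n)$. Part 1 follows by summing $ci^{-\gamma}$.

For part 2, the mixture satisfies $\prod_{i<n}q_i(y_{i+1})\ge\pi_j\prod_{i<n}q_i^{(j)}(y_{i+1})$ for every $j$. Take logarithms and expectations, and apply Theorem 1. $\square$

## C Appendix: Calibration

### C.1 Two lemmas

**Lemma C.1.** *For every value $Y$ of the new observation,*
$$\psi(P_{n+1})-\psi(P_n)=\alpha\{\phi(Y)+\varepsilon(Y)+\zeta(Y)\},$$
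*where $\|\zeta\|\le Ce$, $P\varepsilon=0$, $\|\varepsilon\|^2\le\ell/n^\eta$ and $\|F\varepsilon\|^2\le G_n/n^\eta$.*

*Proof.* Let $\operatorname{pr}$ be the projection of $H\oplus\mathbb R$ onto $H$, and set $\varepsilon=-n^{-\eta/2}\operatorname{pr}S\Phi$. The three claims about $\varepsilon$ follow from $P\Phi=0$ and $S^2\preceq S$.

The function $K(\cdot,Y)$ vanishes on $A$ and has $P$-mean zero. Using $\Sigma S=I-S$, we get
$$P[\phi K(\cdot,Y)]=P[\bar\phi K(\cdot,Y)]=n^{-\eta/2}\operatorname{pr}\Sigma S\Phi(Y)=\bar\phi(Y)+\varepsilon(Y).$$
Consequently,
$$\alpha^{-1}P_{n+1}\phi=\phi(Y)+\varepsilon(Y)+(\bar\phi-\phi)(Y)+\alpha^{-1}u(Y)P[\phi1_A]+\alpha P[\phi J(\cdot,Y)].$$
We have $\|P[\phi1_A]\|\le\alpha$ and, since $P\phi=0$, also $\|P_B\phi\|\le2\alpha$. With Lemma A.1(5), this shows that each of the last three terms has norm at most $Ce(Y)$.

Finally, Assumption 1 and Lemma A.1(5) give
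$$\|\psi(P_{n+1})-\psi(P_n)-P_{n+1}\phi\|\le C_\psi P\{k(\cdot,Y)-1\}^2\le C\alpha e(Y).\qquad\square$$

**Lemma C.2.** *There is a concave nondecreasing function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that for all densities $p$ and $f$, with $h=h(p,f)$,*
$$F\|\phi_P-\phi_F\|^2\le\omega(h^2),\qquad\|\Gamma_P-\Gamma_F\|_{\mathrm{tr}}\le2h+2\omega(h^2)^{1/2}.$$

*Proof.* Fix a unit vector $v$, and put $g=\langle v,\phi_P-\phi_F\rangle$ and $\tau=\operatorname{Var}_Fg$. Then $|g|\le2$ and $|Fg|=|(F-P)\langle v,\phi_P\rangle|\le2h$.

For $0<t\le1/4$, the density $f'=f\{1+t(g-Fg)\}$ satisfies $h^2(f',f)\le t^2\tau$. Apply Assumption 1 to the pairs $(P,F')$, $(F,F')$ and $(P,F)$, and subtract the last two expansions from the first. The values of $\psi$ cancel, leaving
$$t\tau=(F'-F)g\le C_\psi\{h^2(p,f')+h^2(f,f')+h^2\}\le3C_\psi(h^2+t^2\tau).$$
Taking $t=\min\{1/4,1/(6C_\psi)\}$ gives $\tau\le Ch^2$, and hence $Fg^2\le Ch^2$.

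Summing over an orthonormal basis of $V$ proves the first claim with
$$\omega(t)=\inf_V\{Ct\dim V+4\delta(V)^2\}.$$
The second follows from $\|\Gamma_P-\Gamma_F\|_{\mathrm{tr}}\le\int|p-f|\,d\nu+2F\|\phi_P-\phi_F\|$. $\square$

### C.2 Proof of Theorem 2

All bounds below are uniform over $\mathcal C$, and sums over $i<n$ start at $100$. Since $d_n=o(n^\eta)$, Theorem 1 gives
$$ED_n=o(n^{\eta-1}),\qquad\sum_{i<n}(ED_i+d_i/i)=o(n^\eta).\tag{C.1}$$

Lemma B.1 and the inequality $4\alpha F(A)-F(A)^2/2\le8\alpha^2$ give
$$EG_i\le iED_i-(i+1)ED_{i+1}+C(ED_i+d_i/i).$$
Telescoping yields
$$\sum_{i<n}EG_i=o(n^\eta).\tag{C.2}$$

**The center.** Put $\Delta_i=\psi(P_i)-\psi(F)$ and $g_i=\phi_{P_i}-\phi_F+\varepsilon_i$. By Lemma C.1,
$$(i+1)\Delta_{i+1}-i\Delta_i=\phi_F(Y_{i+1})+\{g_i(Y_{i+1})-Fg_i\}+b_i,\tag{C.3}$$
where
$$b_i=(\Delta_i+F\phi_{P_i})+\zeta_i(Y_{i+1})+F\varepsilon_i .$$

The terms in braces in (C.3) are martingale differences. By Lemmas C.1 and C.2, (B.1) and (C.1), their second moments are at most
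$$2\omega(ED_i)+Ci^{-\eta}(d_i+iED_i)\to0 .$$
Their sum over $i<n$ is therefore $o(\sqrt n)$ in $L^2$.

By Assumption 1, $\|\Delta_i+F\phi_{P_i}\|\le C_\psi D_i$. Lemma C.1, (B.1) and Cauchy–Schwarz then give
$$\sum_{i<n}E\|b_i\|\le C\sum_{i<n}(ED_i+d_i/i)+\Big(\sum_{i<n}EG_i\Big)^{1/2}\Big(\sum_{i<n}i^{-\eta}\Big)^{1/2}.$$
This is $o(\sqrt n)$ by (C.1) and (C.2). Since $\|\Delta_{100}\|\le1+2C_\psi$, summing (C.3) proves (3).

**The posterior.** Condition on $\mathcal F_n$, and let $Y_{n+1},Y_{n+2},\dots$ be resampled. Assumption 1 makes $\psi$ continuous in Hellinger distance. Proposition 1 and Lemma C.1 therefore give
$$\sqrt n\{\psi(P_\infty)-\psi(P_n)\}=\sum_{i\ge n}\xi_i+\sqrt n\sum_{i\ge n}\frac{\varepsilon_i(Y_{i+1})}{i+1}+\sqrt n\sum_{i\ge n}\frac{\zeta_i(Y_{i+1})}{i+1},$$
where $\xi_i=\sqrt{c_i}\,\phi_{P_i}(Y_{i+1})$ and $c_i=n/(i+1)^2$. Note that $n/(n+1)\le\sum_{i\ge n}c_i\le1$.

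The second sum has martingale difference terms. By Lemma A.1(2), its second moment is at most $d_n/n^\eta\to0$. The third has expected norm at most $C\sqrt n\sum_{i\ge n}d_i/i^2\le Cd_n/\sqrt n\to0$.

We treat the first sum by Lindeberg's replacement method. The $\xi_i$ are martingale differences with $\|\xi_i\|\le\sqrt{c_i}$ and conditional covariances $c_i\Gamma_{P_i}$. By (A.1),
$$E[h^2(p_i,f)\mid\mathcal F_n]\le t_n:=2D_n+Cd_n/n\qquad(i\ge n).$$
Lemma C.2 and Jensen's inequality give
$$E[\|\Gamma_{P_i}-\Gamma_F\|_{\mathrm{tr}}\mid\mathcal F_n]\le\beta_n:=2t_n^{1/2}+2\omega(t_n)^{1/2},$$
and $E\beta_n\to0$ by (C.1).

Let $W_i\sim N(0,c_i\Gamma_F)$ be independent of each other and of the $Y$'s. Let $g$ be a 1-Lipschitz function on $H$ with $|g|\le1$. Fix a finite-dimensional $V$ and $\tau>0$, and define
$$\tilde g(v)=Eg(\Pi_Vv+\tau Z),$$
with $Z$ standard normal on $V$. The first three derivatives of $\tilde g$ are bounded in terms of $V$ and $\tau$ only. For either $\sum\xi_i$ or $\sum W_i$, replacing $g$ by $\tilde g$ changes the expectation by at most $\delta(V)+\tau\sqrt{\dim V}$.

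Now exchange $\xi_i$ and $W_i$ one at a time, expanding $\tilde g$ to third order about $\sum_{n\le j<i}\xi_j+\sum_{j>i}W_j$. Given $\mathcal F_i$, this point is independent of $\xi_i$ and of $W_i$. So the linear terms vanish, and the quadratic terms differ by at most $C_{V,\tau}c_i\beta_n$. The cubic remainders are at most $C_{V,\tau}c_i^{3/2}$. The two series converge in $L^2$, so we may sum over all $i\ge n$ to obtain
$$\Big|E\big[\tilde g\big(\textstyle\sum\xi_i\big)\mid\mathcal F_n\big]-E\tilde g\big(\sum W_i\big)\Big|\le C_{V,\tau}(\beta_n+n^{-1/2}).$$

The law of $\sum W_i$ is within $1/n$ of $N(0,\Gamma_F)$ in $d_{\mathrm{BL}}$. None of these bounds depends on $g$. Let $n\to\infty$, then $\tau\to0$, and then $\delta(V)\to0$. This proves (4). $\square$

### C.3 Proof of Corollary 2

Let $W\sim N(0,\Gamma_F)$. If $\Gamma_F\neq0$, the distribution function of $\|W\|$ is continuous and strictly increasing on $[0,\infty)$. By (4), $\sqrt n$ times the credible radius converges in probability to the $(1-\gamma)$-quantile of $\|W\|$. By (3) and the central limit theorem in $H$, $\sqrt n\{\psi(P_n)-\psi(F)\}$ converges in law to $W$. This proves part 1.

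For part 2, Theorem 1 shows that $h^2(p_n,f)$ and $h^2(p_\infty,f)$ are both $o(n^{-1/2})$ in mean. The remainder in the expansion of $\chi$ is thus negligible at $P_n$ and at $P_\infty$. Take inner products with $v$ in (3) and (4), and argue as in part 1. $\square$

### C.4 Verification of the examples

1. For a continuous kernel $\kappa$ with $\kappa(y,y)\le1$, take $\psi(P)=\frac12\int\kappa(\cdot,y)\,dP(y)$ and $\phi_P(y)=\frac12\kappa(\cdot,y)-\psi(P)$. The remainder is zero. The feature map has compact range, and the closed convex hull of a compact set is compact.

2. Take $\phi_P=t'(p)-Pt'(p)$, and suppose that $t$ is affine beyond $b$. The quantity $t(y)-t(x)-t'(x)(y-x)$ vanishes if $x,y\ge b$. It is $O\{(x-y)^2\}$ if $x,y\le2b$, and $O(|x-y|)$ in the remaining case. In every case it is $O\{(\sqrt x-\sqrt y)^2\}$.

3. Write $\pi=p(\cdot\mid x)$, and let $\mathbf e_j$ be the $j$th unit vector. Take $\phi_P(x,j)=t(\pi)+\nabla t(\pi)\cdot(\mathbf e_j-\pi)-\psi(P)$. By Taylor's theorem, the remainder is at most a constant times $\int|\sqrt{\pi'}-\sqrt\pi|^2\,dP'(x)$. This integral is at most $4h^2(p,p')$, because vectors $a,a'$ satisfy $|a'|\,\big|a'/|a'|-a/|a|\big|\le2|a'-a|$.

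4. Rescale the $j$th functional so that its influence function and remainder constant are bounded by $2^{-j}$. Take $H$ to be the space of square-summable sequences, and $\mathcal K=\{v:|v_j|\le2^{-j}\text{ for all }j\}$. The span $V$ of the first $j$ coordinates has $\delta(V)^2\le4^{-j}$, so $d_n=O(\log n)$.

## D Appendix: Proof of Theorem 3

If one-way functions exist, there is a pseudorandom family $g_\sigma:\{0,1\}^m\to\{0,1\}^{20m}$ with $\sigma\in\{0,1\}^m$ (Håstad et al., 1999; Goldreich et al., 1986). That is, $g_\sigma(x)$ is computable in polynomial time, and no probabilistic polynomial-time oracle algorithm distinguishes $g_\sigma$, for uniform $\sigma$, from a uniformly random function with non-negligible advantage.

Let $F_\sigma$ output $(0,\sigma,0^{20m})$ with probability $1/2$. Otherwise let it output $(1,x,g_\sigma(x))$ with $x$ uniform. Its entropy is $1+m/2$ bits.

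### D.1 The martingale rule

Put $b=21m+1$, and let $\nu$ be uniform on $\{0,1\}^b$. Predict with $\nu$ up to and including the first time $T$ at which an observation has leading bit 0. Read $\sigma$ from that observation, and write
$$\nu=2^{-b}F_\sigma+(1-2^{-b})R_\sigma .$$
Here $R_\sigma$ is a strictly positive probability vector, since $\nu(y)=2^{-b}$ and $F_\sigma(y)\le1/2$.

After time $T$, use the Bayesian predictive for the prior with weights $2^{-b}$ and $1-2^{-b}$ on $F_\sigma$ and $R_\sigma$. Update it with the later observations only.

This predictive starts at $\nu$, so the whole rule is a martingale. It is also efficient. Under $F_\sigma$, its log-likelihood regret is at most $bT+b$ bits, and $ET=2$. Hence $NR_N(F_\sigma)\le3b\le66m$.

### D.2 Exchangeable rules

Suppose that an exchangeable rule has $\max_\sigma R_N(F_\sigma)\le m$ for infinitely many $m$. For such $m\ge2$ and every $\sigma$,
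$$E[-\log_2M(Y_{1:N})]\le N(1+3m/2)\le2Nm .$$

Let $Z$ be the subsequence of observations with leading bit 1. Moving $Z$ to the front and marginalizing over the rest gives $M(Z)\ge M(Y_{1:N})$. By Markov's inequality, $M(Z)\ge2^{-8Nm}$ with probability at least $3/4$. Also, $Z$ has length at least $N/2$ with probability at least $1/2$.

Given an oracle $g$, consider the following polynomial-time test.

1. Draw $N_1\sim\mathrm{Binomial}(N,1/2)$ and uniform $x_1,\dots,x_{N_1}$.
2. Form $Z=\big((1,x_i,g(x_i))\big)_{i\le N_1}$.
3. Multiply the computed predictive probabilities to obtain $\widehat M(Z)$, which is within a factor $2^N$ of $M(Z)$.
4. Accept if $N_1\ge N/2$ and $\widehat M(Z)\ge2^{-8Nm-N}$.

If $g=g_\sigma$, then $Z$ has the law considered above, so the test accepts with probability at least $1/4$.

Now let $g$ be a random function. Acceptance implies $M(Z)\ge2^{-9Nm}$, and at most $2^{9Nm}$ sequences of a given length have this property. Given $N_1\ge N/2$ and distinct $x_i$, the oracle outputs are uniform over at least $2^{10Nm}$ possibilities. The acceptance probability is therefore at most $2^{-Nm}+N^22^{-m}$.

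The test thus has advantage at least $1/4-o(1)$ for infinitely many $m$, which contradicts pseudorandomness. $\square$
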